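\documentclass[11pt,a4paper]{article}
\usepackage[hmarginratio=1:1,bmargin=1.3in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{titlesec}
\usepackage{hyperref}
\titleformat{\section}[hang]{\centering\Large\bfseries}{\thesection.}{0.5cm}{}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{MT}{Theorem}
\renewcommand{\theMT}{\Alph{MT}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}

\newcommand{\cd}{\mathrm{cd}}
\newcommand{\sw}{\mathrm{sw}}
\newcommand{\tK}{\tilde K}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}

\title{A short proof of the transfer principle\\ from positive to zero characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Izquierdo and Lucchini Arteche showed that a complete discrete valuation field of characteristic $0$ with countable residue field $K$ has a totally ramified extension with the same cohomological dimension as $K$. We give a short proof of this theorem, in which the projection formula, applied to the identity $N(1-\varpi^jT)=1-\pi^jT^q$, replaces all the computations in Milnor $\mathrm K$-theory. We then recover their reduction of Serre's conjecture II to characteristic $0$.\\

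\textbf{MSC Classes:} 11E72, 11S15, 12G05, 12G10.
\end{abstract}

\section{Introduction}

\subsection*{Serre's conjecture II and lifting to characteristic zero}

Throughout the article, cohomological dimension is taken in the sense of Kato, which accounts for imperfection (see Section \ref{sec cd}). Our motivation is the following problem.

\begin{conj}[Serre's conjecture II]\label{conj}
One has $H^1(K,G)=1$ whenever $\cd(K)\leq 2$ and $G$ is a semisimple simply connected $K$-group.
\end{conj}

A torsor over a field $K$ of characteristic $p$ lifts to a complete discrete valuation field $\tK$ of characteristic $0$ with residue field $K$. However, Kato \cite{Kato82} proved that $\cd(\tK)=\cd(K)+1$. To compare the two characteristics, one must therefore remove a dimension from $\tK$ while keeping its residue field.

\subsection*{The transfer principle}

That this can be done is the first main theorem of Izquierdo and Lucchini Arteche \cite[Thm.~3.4]{ILA}. The purpose of this article is to give a simpler proof of it.

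\begin{MT}[From positive to zero characteristic, Theorem \ref{thm main}]\label{MTA}
Let $K$ be a countable field with $\cd(K)=\delta$. Every complete discrete valuation field $\tK$ of characteristic $0$ with residue field $K$ has a totally ramified algebraic extension $\tK_\dagger$ with $\cd(\tK_\dagger)=\delta$.
\end{MT}

The difficulty is to split a wild class $\chi$ of degree $\delta+1$ by a totally ramified extension. In \cite[\S3.2 and Corrigendum]{ILA}, the class is written as a sum of symbols, expanded along a $p$-basis, and reduced to a single symbol of a special shape. That symbol is then recomputed at each step of a tower of $p$-th roots of uniformizers. More recently, the same authors and Manzano Flores \cite{ILM} determined the cohomological dimension of maximally complete fields. This gives an analogue of Theorem \ref{MTA} for arbitrary $K$, but with an extension that need not be algebraic. Their proof extends Kato's symbol calculations to dense value groups, and uses norm varieties and a transfinite induction.

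Our proof never computes the restriction of $\chi$. Kato \cite{Kato89} measures the ramification of $\chi$ by its cup-products with the units $1-\pi^jT$, where $\pi$ is a uniformizer and $T$ a variable. As in local class field theory, restriction is adjoint to the norm for this pairing. Now, if $q$ is a power of $p$ and $\varpi^q=\pi$, the norm of $1-\varpi^jT$ is either a $p$-th power or $1-\pi^jT^q$. The exponent $j$ is unchanged, so the Swan conductor cannot grow when one adjoins $\varpi$, and a good choice of $\pi$ makes it drop. A second simplification comes from fixing a Sylow subgroup at the outset. One tower construction then serves for all primes, with no separate treatment of tame extensions and no adjunction of roots of unity.

Several ingredients are taken from \cite{ILA}. The use of roots of well-chosen uniformizers, the induction on the depth of ramification and the dimension count of Lemma \ref{lem unit} come from the Corrigendum, and the countable exhaustion comes from the body of that article. Our one substantial external input is Kato's Theorem \ref{thm Kato}. It takes the place of the description of the unit filtration from \cite{Kato82} on which \cite{ILA} relies: in the presence of $p$-th roots of unity, the filtration by the Swan conductor is that same filtration, numbered backwards. Like that description, it says nothing about splitting classes by ramified extensions.

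\subsection*{Application to Serre's conjecture II}

For completeness, we also derive the main application of Theorem \ref{MTA}, following \cite[Thm.~4.16]{ILA}.

\begin{MT}[Theorem \ref{thm Serre}]\label{MTB}
Conjecture \ref{conj} for all fields follows from its special case where $K$ is countable of characteristic $0$.
\end{MT}

The other transfer principle of \cite{ILA}, which concerns universal norms, is independent of these two theorems and is not revisited here.

\subsection*{Organization of the article}

Section \ref{sec prel} fixes notations and states Kato's theorem. Theorem \ref{MTA} is proved in Section \ref{sec transfer} and Theorem \ref{MTB} in Section \ref{sec app}. No result of \cite{ILA} or \cite{ILM} is used.

\section{Preliminaries and notations}\label{sec prel}

\subsection{The cohomological dimension of a field}\label{sec cd}

Let $k$ be a field and $\ell$ a prime. If $\ell\neq\mathrm{char}(k)$, we put $H^{r+1}_\ell(k):=H^{r+1}(k,\mu_\ell^{\otimes r})$, and $\cd_\ell(k)$ has its usual meaning. If $S$ is the fixed field of an $\ell$-Sylow subgroup of the absolute Galois group of $k$, then by \cite[I.3.3, I.4.1]{Serre},
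\begin{equation}\label{eq Sylow}
\cd_\ell(k)\leq\delta\iff H^{\delta+1}_\ell(S)=0.
\end{equation}

Suppose that $\mathrm{char}(k)=p>0$. By Cartier's theorem (see \cite[Ch.~9]{GS}), the map
\[C^{-1}:\Omega^r_k\to\Omega^r_k/d\Omega^{r-1}_k,\qquad x\,\frac{dy_1}{y_1}\wedge\dots\wedge\frac{dy_r}{y_r}\mapsto x^p\,\frac{dy_1}{y_1}\wedge\dots\wedge\frac{dy_r}{y_r}\]
is an isomorphism onto the group of closed forms modulo exact forms. Its inverse gives the Cartier operator $C$ on closed forms, which satisfies $C(x^p\eta)=x\,C(\eta)$. We define $H^{r+1}_p(k)$ as the cokernel of $C^{-1}-1$ and write $[\eta]$ for the class of $\eta\in\Omega_k^r$. Thus $[\eta]=[C\eta]$ when $\eta$ is closed. By definition, $\cd_p(k)\leq\delta$ means that $[k:k^p]\leq p^\delta$ and that $H_p^{\delta+1}(k')=0$ for every finite extension $k'/k$. Recall that $[k':k'^p]=[k:k^p]$ for such an extension.

In all characteristics, $\cd(k):=\sup_\ell\cd_\ell(k)$.

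The next lemma is known (see \cite[Lem.~3.8]{Kato89} and \cite[Lem.~1.11]{Ooe}). We recall the argument.

\begin{lemma}\label{lem T}
Let $L$ be a field of characteristic $p$ with $[L:L^p]$ finite. If $\omega\in\Omega^r_L$ is nonzero, then so is $[T\omega]\in H^{r+1}_p(L(T))$.
\end{lemma}

\begin{proof}
An $r$-form over $L((T^{-1}))$ is a series $\sum_{j\leq N}T^j\eta_j$ with $\eta_j\in\Omega^r_L\oplus(\Omega^{r-1}_L\wedge\frac{dT}T)$. The operator $d$ preserves the degree $j$, while $C^{-1}$ multiplies it by $p$. Suppose that $T\omega\equiv C^{-1}\eta-\eta$ modulo exact forms. If the leading term of $\eta$ had degree $N>0$, then comparing terms of degree $pN$ would contradict the injectivity of $C^{-1}$. Comparing terms of degree $1$ now shows that $T\omega$ is exact. But $d(T\omega)=dT\wedge\omega+T\,d\omega\neq0$.
\end{proof}

\subsection{Kato's Swan conductor}

Let $F$ be a complete discrete valuation field of characteristic $0$, with valuation ring $\cO_F$ and residue field $L$ of characteristic $p\geq0$. An algebraic extension of $F$ is \emph{totally ramified} if each finite subextension has ramification index equal to its degree. Its residue field is then $L$. We write $F_T$ for the completion of $F(T)$ with respect to the Gauss valuation. Its residue field is $L(T)$, and uniformizers of $F$ are uniformizers of $F_T$.

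A bar denotes reduction to the residue field, and $\{\chi,y_1,\dots,y_s\}$ denotes the cup-product of a class $\chi$ with the Kummer classes of $y_1,\dots,y_s$. There are lifting maps $\iota=\iota_F:H^r_\ell(L)\to H^r_\ell(F)$, see \cite[\S1.4]{Kato89}. For $\ell\neq p$ they are given by inflation. For $\ell=p$ they are given by
\begin{equation}\label{eq iota}
\iota\left[x\,\frac{d\bar y_1}{\bar y_1}\wedge\dots\wedge\frac{d\bar y_{r-1}}{\bar y_{r-1}}\right]=\{\psi_x,y_1,\dots,y_{r-1}\}\qquad(x\in L,\ y_i\in\cO_F^\times),
\end{equation}
where $\psi_x\in H^1(F,\Z/p\Z)$ is the unramified character attached to $X^p-X=x$. In both cases, $\iota$ commutes with extensions of complete discrete valuation fields.

\begin{theorem}[Kato]\label{thm Kato}
Let $\pi$ be a uniformizer of $F$ and let $r\geq1$.
\begin{itemize}
\item[(i)] For every prime $\ell$, the map
\[\lambda_\pi:H^r_\ell(L)\oplus H^{r-1}_\ell(L)\to H^r_\ell(F),\qquad(\xi_1,\xi_2)\mapsto\iota(\xi_1)+\{\iota(\xi_2),\pi\}\]
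is injective. It is bijective if $\ell\neq p$.
\item[(ii)] Assume that $p>0$. Every $\chi\in H^r_p(F)$ has a Swan conductor $n=\sw(\chi)\in\Z_{\geq0}$, which does not depend on $\pi$. If $n=0$, then $\chi$ is in the image of $\lambda_\pi$. If $n\geq1$, there is a nonzero pair $(\alpha,\omega)\in\Omega^r_L\oplus\Omega^{r-1}_L$ such that, for all $z\in\cO_F[T]$,
\[\{\chi,1+\pi^nz\}=\iota[\bar z\alpha]+\{\iota[\bar z\omega],\pi\}\quad\text{in }H^{r+1}_p(F_T).\]
\end{itemize}
\end{theorem}

This is \cite[\S\S1--2, Thm.~5.1, Cor.~5.2, Prop.~6.1]{Kato89}, the case $\ell\neq p$ being classical. See also the accounts in \cite[\S2]{BN} and \cite[\S1]{Ooe}. Kato writes the last formula for $z=T$, over the henselization of $\cO_F[T]$ along $\pi$. The version above is its image under $T\mapsto z$.

\section{The transfer principle for cohomological dimension}\label{sec transfer}

\begin{theorem}\label{thm main}
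Let $K$ be a countable field with $\cd(K)=\delta$. Every complete discrete valuation field $\tK$ of characteristic $0$ with residue field $K$ has a totally ramified algebraic extension $\tK_\dagger$ with $\cd(\tK_\dagger)=\delta$.
\end{theorem}

We assume that $\delta$ is finite, since otherwise $\tK$ itself will do by \cite{Kato82}. The theorem will follow from repeated use of the next statement.

\begin{proposition}\label{prop key}
Let $E$ be a complete discrete valuation field of characteristic $0$ whose residue field $K$ satisfies $\cd(K)\leq\delta$, where $\delta\geq1$. Let $\ell$ be a prime, $F/E$ a finite extension of degree prime to $\ell$, and $\chi\in H^{\delta+1}_\ell(F)$. Then $\chi|_{E'F}=0$ for some finite totally ramified extension $E'/E$ of $\ell$-power degree.
\end{proposition}

\subsection{Preliminaries to the proof of Proposition \ref{prop key}}

Keep the notation of the proposition and let $L$ be the residue field of $F$. In this subsection, we assume that $\ell=p=\mathrm{char}(K)$, and we fix a power $q=p^m>[F:E]$. Since $\Omega^{\delta+1}_L=0$, the formula of Theorem \ref{thm Kato}(ii) for $n=\sw(\chi)\geq1$ becomes
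\begin{equation}\label{eq rsw}
\{\chi,1+\pi^nz\}=\{\iota[\bar z\omega],\pi\},\qquad\text{with }0\neq\omega\in\Omega^\delta_L.
\end{equation}

The first lemma is the heart of the proof. It detects, over $F$, the ramification that remains after a root of a uniformizer has been extracted.

\begin{lemma}\label{lem norm}
Let $\pi$ be any uniformizer of $F$ and let $F'=F(\varpi)$ with $\varpi^q=\pi$. If $j:=\sw(\chi|_{F'})$ is positive, then $j$ is prime to $p$ and $\{\chi,1-\pi^jT^q\}\neq0$ in $H^{\delta+2}_p(F_T)$.
\end{lemma}

\begin{proof}
The field $F'$ has uniformizer $\varpi$ and residue field $L$. Apply \eqref{eq rsw} to $\chi|_{F'}$ with $z=-T$. By Lemma \ref{lem T}, we get a nonzero $\xi\in H^{\delta+1}_p(L(T))$ such that
\[\{\chi,1-\varpi^jT\}=\{\iota(\xi),\varpi\}\quad\text{in }H^{\delta+2}_p(F'_T).\]
Both $\chi$ and $\iota(\xi)$ come from $F_T$. If $N$ denotes the norm of the degree $q$ extension $F'_T=F_T(\varpi)$ of $F_T$, the projection formula therefore gives
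\[\{\chi,N(1-\varpi^jT)\}=\{\iota(\xi),N(\varpi)\}\quad\text{in }H^{\delta+2}_p(F_T).\]
The right-hand side is nonzero by Theorem \ref{thm Kato}(i), because $N(\varpi)=\pm\pi$ is a uniformizer of $F_T$. If $p$ divided $j$, then $1-\varpi^jT$ would lie in the subfield $F_T(\varpi^p)$ of index $p$, its norm would be a $p$-th power, and the left-hand side would vanish. Hence $j$ is prime to $p$. The conjugates of $\varpi^j$ are then the $\zeta\varpi^j$ with $\zeta^q=1$, so that $N(1-\varpi^jT)=1-\pi^jT^q$.
\end{proof}

The second lemma will tell us which uniformizer to use.

\begin{lemma}\label{lem unit}
Let $\omega\in\Omega^\delta_L$ be nonzero and let $n$ be prime to $p$. There exists $u\in\cO_E^\times$ such that $[T^q\bar u^n\omega]=0$ in $H^{\delta+1}_p(L(T))$.
\end{lemma}

\begin{proof}
As $\omega\neq0$, we have $[K:K^p]=[L:L^p]=p^\delta$. Thus $\Omega^\delta_L$ is an $L$-line, and all its elements are closed. Consider the map
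\[K\to\Omega^\delta_L,\qquad b\mapsto C^m(b\omega).\]
It is $K$-linear if we let $x\in K$ act on the source as multiplication by $x^q$. The source has dimension $q^\delta\geq q$ and the target has dimension $[L:K]<q$, so the kernel contains some $b\neq0$. Since $n$ is invertible modulo $q$, there is $u\in\cO_E^\times$ with $\bar u^n\in b\,(K^\times)^q$. Then $\bar u^n$ is also in the kernel, and using $m$ times the relation $[\eta]=[C\eta]$ we obtain $[T^q\bar u^n\omega]=[T\,C^m(\bar u^n\omega)]=0$.
\end{proof}

\subsection{Proof of Proposition \ref{prop key}}

Fix a power $q>[F:E]$ of $\ell$. The ramification index of $F/E$ is prime to $q$. By B\'ezout's identity, $F$ therefore has a uniformizer $\pi=ac^q$ with $c\in F^\times$ and with $a\in E^\times$ of valuation prime to $\ell$. For a unit $u\in\cO_E^\times$ to be chosen, put
\[E_1:=E(\sqrt[q]{ua}),\qquad F_1:=E_1F=F(\sqrt[q]{u\pi}).\]
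Then $E_1/E$ is totally ramified of degree $q$, and $[F_1:E_1]=[F:E]$.

Suppose first that $\ell\neq\mathrm{char}(K)$, or that $\ell=\mathrm{char}(K)$ and $\sw(\chi)=0$. Since $H^{\delta+1}_\ell(L)=0$, Theorem \ref{thm Kato} shows that $\chi=\{\iota(\xi),\pi\}$ for some $\xi$. Taking $u=1$, we get $\chi|_{F_1}=0$.

Suppose now that $\ell=p=\mathrm{char}(K)$ and $n:=\sw(\chi)\geq1$. We argue by induction on $n$, for all $E$, $F$ and $\chi$ at once. Let $\omega$ be as in \eqref{eq rsw}. Choose $u$ by Lemma \ref{lem unit} if $n$ is prime to $p$, and take $u=1$ otherwise. We claim that
\[\{\chi,1-(u\pi)^jT^q\}=0\qquad\text{for every $j\geq n$ prime to $p$.}\]
Indeed, apply \eqref{eq rsw} with $z=-u^j\pi^{j-n}T^q$. If $j>n$, then $\bar z=0$. If $j=n$, then $[\bar z\omega]=0$ by the choice of $u$.

By Lemma \ref{lem norm} for the uniformizer $u\pi$, the claim forces $\sw(\chi|_{F_1})<n$. The induction hypothesis, applied to $F_1/E_1$, concludes the proof.\qed

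\subsection{Proof of Theorem \ref{thm main}}

We work inside an algebraic closure of $\tK$. If $\delta=0$, then $K$ is algebraically closed, and this algebraic closure is the required field. Assume from now on that $\delta\geq1$.

As $K$ is countable, $\tK$ has a countable dense subfield. By Krasner's lemma, it has only countably many finite extensions. Hence, for each algebraic extension $M/\tK$ and each prime $\ell$, the group $H^{\delta+1}_\ell(M)$ is a countable direct limit of finite groups, and so it is countable.

\paragraph{Construction of $\tK_\dagger$.}
Fix a prime $\ell$, and let $S$ be the fixed field of an $\ell$-Sylow subgroup of the absolute Galois group of $\tK$. Let $E/\tK$ be finite, totally ramified and of $\ell$-power degree. Every class in $H^{\delta+1}_\ell(ES)$ comes from $EF$ for some finite subextension $F$ of $S/\tK$, and $[EF:E]=[F:\tK]$ is prime to $\ell$. By Proposition \ref{prop key}, the class vanishes over $E'S$ for some larger extension $E'/\tK$ of the same kind.

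We may thus build a tower $\tK=E_0\subset E_1\subset\cdots$ of such extensions as follows. Once $E_i$ is known, list the elements of $H^{\delta+1}_\ell(E_iS)$ as $\chi_{i,0},\chi_{i,1},\dots$, and choose $E_{i+1}$ so that the finitely many classes $\chi_{s,t}$ with $s,t\leq i$ vanish over $E_{i+1}S$. The union $M_\ell$ of the tower satisfies
\[H^{\delta+1}_\ell(M_\ell S)=\varinjlim_i H^{\delta+1}_\ell(E_iS)=0.\]
The absolute Galois group of $M_\ell S$ is pro-$\ell$ and has index prime to $\ell$ in that of $M_\ell$. Therefore $\cd_\ell(M_\ell)\leq\delta$ by \eqref{eq Sylow}.

Let $\tK_\dagger$ be the composite of all the $M_\ell$. Then $\cd(\tK_\dagger)\leq\delta$. Moreover, $\tK_\dagger/\tK$ is totally ramified, because a composite of totally ramified extensions of pairwise coprime degrees is totally ramified.

\paragraph{The reverse inequality.}
Put $r:=\cd(\tK_\dagger)$ and let $E$ run through the finite subextensions of $\tK_\dagger/\tK$. Given a finite extension $L/K$, choose a finite extension $F/\tK$ with ramification index $1$ and residue field $L$. Eisenstein polynomials over $\tK$ remain Eisenstein over $F$, so each $EF$ has residue field $L$. By Theorem \ref{thm Kato}(i), for every prime $\ell$ the maps $\iota_{EF}$ embed $H^{r+1}_\ell(L)$ into
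\[\varinjlim_E H^{r+1}_\ell(EF)=H^{r+1}_\ell(\tK_\dagger F)=0.\]

It remains to bound $[K:K^p]$ when $\mathrm{char}(K)=p>0$. Let $y_0,\dots,y_r\in\cO_{\tK}^\times$. The cup-product of their Kummer classes modulo $p$ vanishes over some $E$, so $\{\psi_T,y_0,\dots,y_r\}=0$ over $E_T$. By \eqref{eq iota}, the injectivity of $\iota$ and Lemma \ref{lem T}, this gives $d\bar y_0\wedge\dots\wedge d\bar y_r=0$. Thus $\Omega^{r+1}_K=0$, that is, $[K:K^p]\leq p^r$. We have shown that $\delta\leq r$.\qed

\section{Application to Serre's conjecture II}\label{sec app}

\subsection{From uncountable to countable fields}

The following statement is \cite[Prop.~3.1]{ILA}. We use the model-theoretic approach that is mentioned there for perfect fields.

\begin{lemma}\label{lem countable}
If $\cd(K)\leq\delta$, then every countable subset of $K$ lies in a countable subfield $K_0$ with $\cd(K_0)\leq\delta$, which may be taken algebraically closed in $K$.
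\end{lemma}

\begin{proof}
By the L\"owenheim--Skolem theorem, the subset lies in a countable elementary subfield $K_0$ of $K$. By elementarity, $K_0$ is algebraically closed in $K$, one has $[K_0:K_0^p]\leq p^\delta$ in characteristic $p$, and $L_0\otimes_{K_0}K$ is a field for every finite extension $L_0/K_0$. In view of \eqref{eq Sylow}, it suffices to show that every $\chi\in H^{\delta+1}_\ell(L_0)$ is zero, for all such $L_0$ and all primes $\ell$.

Extend $H^{\delta+1}_\ell$ to $K_0$-algebras, by \'etale cohomology if $\ell\neq\mathrm{char}(K)$ and as the cokernel of $C^{-1}-1$ otherwise. This functor commutes with filtered direct limits. As $\chi$ vanishes over $L_0\otimes_{K_0}K$, it vanishes over $L_0\otimes_{K_0}R$ for some finitely generated $K_0$-subalgebra $R\subset K$. Elementarity provides a $K_0$-algebra morphism $R\to K_0$, and specializing along it gives $\chi=0$.
\end{proof}

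\subsection{Serre's conjecture II in positive characteristic}

\begin{theorem}\label{thm Serre}
Conjecture \ref{conj} for all fields follows from its special case where $K$ is countable of characteristic $0$. The same implication holds if both statements are restricted to groups of a fixed type.
\end{theorem}

We need two standard facts about a complete discrete valuation ring $B$ with residue field $K$.
\begin{itemize}
\item[(a)] Every semisimple simply connected $K$-group $G$ lifts to a semisimple simply connected $B$-group scheme $\mathcal G$, and every $G$-torsor lifts to a $\mathcal G$-torsor \cite[XXIV, Props.~1.21 and 8.1]{SGA3}.
\item[(b)] A torsor under a semisimple $B$-group scheme is trivial as soon as its generic fiber is \cite{Nisnevich,Guo}.
\end{itemize}

\begin{proof}
Let $\cd(K)\leq2$ and let $Z$ be a torsor under a semisimple simply connected $K$-group $G$. The pair $(G,Z)$ is defined over a finitely generated subfield, so Lemma \ref{lem countable} lets us assume that $K$ is countable. This already proves the conjecture for all fields of characteristic $0$.

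If $\mathrm{char}(K)>0$, let $B$ be a Cohen ring of $K$ and $\tK$ its fraction field. Lift $(G,Z)$ to a pair $(\mathcal G,\mathcal Z)$ over $B$ by (a). The field $\tK_\dagger$ of Theorem \ref{thm main} has characteristic $0$ and cohomological dimension $\leq2$, so $\mathcal Z(\tK_\dagger)\neq\emptyset$. Hence $\mathcal Z(E)\neq\emptyset$ for some finite totally ramified extension $E/\tK$. By (b), $\mathcal Z$ has an $\cO_E$-point, and its reduction is a $K$-point of $Z$.

Each step preserves the Dynkin diagram of the group, as well as the image of the Galois action on it. This gives the second assertion.
\end{proof}

\end{document}
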